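\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Vois}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{\theta^\star}
\newcommand{\hth}{\widehat{\theta}_n}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ii}{\mathrm{i}}

\title{\Large\sc Maximum pseudo-likelihood estimator for quasi-local Gibbs point
processes: the optimal decay condition}
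\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with the asymptotic normality of the maximum pseudo-likelihood
estimator for stationary Gibbs point processes on $\R^d$ with an infinite range,
possibly many-body, interaction. Let $\eps(r)$ be the error made on the local energy
when the points beyond distance $r$ are ignored. We prove asymptotic normality as soon
as $\int_1^\infty\eps(r)r^{d/2-1}dr<\infty$, without any mixing or uniqueness
assumption, and we build a counterexample for every $\eps$ for which this integral
diverges. For locally stable exponential families, identifiability alone makes the
asymptotic covariance invertible. For pair potentials with a tail $|x|^{-\gamma}$, the
estimator computed from the observed window has a centred Gaussian limit when
$\gamma>3d/2$ and does not when $d<\gamma\le 3d/2$. This answers a question of
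Coeurjolly and Lavancier.
\end{abstract}

\section{Introduction}

The likelihood of a Gibbs point process involves a partition function which can rarely
be computed. The pseudo-likelihood of \citet{Besag75}, extended to general point
processes by \citet{JM91}, involves only the local energy $V(x|\varphi)$, the cost of
inserting a point $x$ in a configuration $\varphi$. Since a phase transition may occur,
its asymptotic theory cannot in general rely on mixing. \citet{JK94} showed that, when
the range is finite, mixing can be replaced by the conditional centring of the score;
see also \citet{CJ98}.

\citet{BCD06} studied locally stable and \emph{quasi-local} energies, for which
$|V(0|\varphi)-V(0|\varphi\cap\B(0,r))|\le\eps(r)$ with $\eps(r)\to0$. They obtained
consistency in this class. Their asymptotic normality result requires in addition a
finite range and moments of order greater than three, and it assumes that the limiting
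covariance of the score is positive definite, which must then be checked model by model.
The central limit theorems of \citet{BCD08} and \citet{CD10} keep the finite range. To
our knowledge, the best result in infinite range is due to \citet{CL17}. They treat
exponential families of pair potentials decaying like $|x|^{-\gamma}$ with $\gamma>2d$,
and leave the case $d<\gamma<2d$ as an open question. For bounded statistics of spin
systems, \citet{Deb25} proves a central limit theorem without locality, assuming that
the discrete derivatives of all orders of the conditional means are summable.

The present study determines how much quasi-locality is needed. The answer is
\begin{equation}\label{eq-Q}
\int_1^\infty \eps(r)\,r^{d/2-1}\,dr<\infty ,
\end{equation}
which in the plane means that $\eps$ is integrable. The main results are the following.
\begin{itemize}
\item Under \eqref{eq-Q}, the estimator is asymptotically normal and its covariance can
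be estimated (Proposition~\ref{prop-TCL}). The interaction may be many-body and the
parametrization nonlinear. Local stability is not needed, and it is enough to measure
$\eps$ in $L^q$ for some $q>2$.
\item For locally stable, uniformly quasi-local exponential families, and for nonlinear
families under a bound on the derivatives, positive definiteness of the covariance
follows from identifiability (Proposition~\ref{prop-pos}).
\item Condition \eqref{eq-Q} cannot be weakened. Every $\eps$ violating it admits a
bounded local energy for which the normalized estimator is not even tight
(Proposition~\ref{prop-opt}).
\item For the pair potentials of \citet{CL17}, the threshold is $\gamma=3d/2$. Below it
we identify the bias of the estimator. If the configuration outside the window is known,
asymptotic normality holds for all $\gamma>d$ (Proposition~\ref{prop-pair}).
\end{itemize}
The main tool is a new central limit theorem for conditionally centred fields. Its
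condition has the dyadic form of the one of \citet{MW00}, extended to random fields by
\citet{PZ18}, but it bears on local approximation and not on projections on a past.

Section~\ref{sec-back} fixes the notation. Section~\ref{sec-model} describes the
estimator and proves this central limit theorem. Consistency is treated briefly in
Section~\ref{sec-cons}, and asymptotic normality in Section~\ref{sec-norm}.
Section~\ref{sec-ex} applies the results to nearest-neighbours and pairwise models.

\section{Background on Gibbs point processes}\label{sec-back}

\subsection{Gibbs point processes}

Let $\Omega$ be the space of locally finite subsets of $\R^d$, $d\ge1$, and $\Phi$ the
canonical point process. We write $\varphi_\Lambda=\varphi\cap\Lambda$, $\F_\Lambda$ for
the $\sigma$-field generated by $\Phi_\Lambda$, $Q_\Lambda$ for the unit rate Poisson
law on $\Lambda$, and $\B(x,r)$ for the closed Euclidean ball. According to the context,
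$|\cdot|$ is a volume, a cardinality or a norm (the maximum norm on $\Z^d$). For
$i\in\Z^d$ and $J\subset\Z^d$, put
\[
\Delta_i=i+[0,1)^d,\qquad \Delta_J=\bigcup_{i\in J}\Delta_i,\qquad
\F_J=\F_{\Delta_J},\qquad K_r=\{i\in\Z^d:|i|\le r\}.
\]
The letters $c$ and $C$ denote positive constants which may change from line to line.

A local energy is a measurable, translation invariant function $V(x|\varphi)$ such that,
for $\psi=\{x_1,\dots,x_l\}$, the sum
$V(\psi|\varphi)=\sum_kV(x_k|\varphi\cup\{x_1,\dots,x_{k-1}\})$ does not depend on the
ordering. We allow a known hard-core distance $\delta\ge0$: the value $V(x|\varphi)$ is
$+\infty$ if $\operatorname{dist}(x,\varphi)<\delta$, and is real otherwise. An integer
$r_0\ge\max(1,\delta)$ is fixed. Put $\lambda(x,\varphi)=e^{-V(x|\varphi)}$. A
probability $P$ is a Gibbs measure if, for all measurable $f\ge0$,
\begin{equation}\label{eq-GNZ}
\E\sum_{x\in\Phi}f(x,\Phi\setminus x)=\E\int f(x,\Phi)\lambda(x,\Phi)\,dx .
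\end{equation}
Equivalently \citep{NZ79}, for bounded $\Lambda$, the law of $\Phi_\Lambda$ given
$\F_{\Lambda^c}$ has density $e^{-V(\psi|\Phi_{\Lambda^c})}/Z_\Lambda(\Phi_{\Lambda^c})$
with respect to $Q_\Lambda(d\psi)$. These conditional laws satisfy \eqref{eq-GNZ} on
$\Lambda$. A stationary Gibbs measure is a mixture of ergodic ones \citep{Preston76}.

For a translation invariant function $f(x,\varphi)$, we abbreviate $f(x,\Phi)$ to $f(x)$
and $f(0,\Phi)$ to $f$. Its truncation is $f^r(x,\varphi)=f(x,\varphi\cap\B(x,r))$, with
$f^\infty=f$.

\subsection{Innovations}

Define the innovation and the difference operator by
\[
S_\Lambda(f)=\sum_{x\in\Phi_\Lambda}f(x,\Phi\setminus x)-\int_\Lambda f(x)\lambda(x)\,dx,
\qquad D_xH(\varphi)=H(\varphi\cup x)-H(\varphi).
\]
By \eqref{eq-GNZ}, and provided the terms involved are integrable,
\begin{equation}\label{eq-ipp}
\E[H\,S_\Lambda(f)]=\E\int_\Lambda f(x)\lambda(x)D_xH\,dx .
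\end{equation}
In particular $\E[S_\Lambda(f)|\F_{\Lambda^c}]=0$. When $\delta=0$, put
$W(x,y)=D_yV(x|\Phi)$. Taking $H=S_\Lambda(f)$ and using \eqref{eq-GNZ} again gives the
known formula \citep[see][]{CR13}
\begin{multline}\label{eq-var}
\E S_\Lambda(f)^2=\E\int_\Lambda f(x)^2\lambda(x)\,dx
+\E\iint_{\Lambda^2}f(x)f(y)\lambda(x)\lambda(y)\big(1-e^{-W(x,y)}\big)dx\,dy\\
+\E\iint_{\Lambda^2}D_yf(x)\,D_xf(y)\,\lambda(x)\lambda(y)e^{-W(x,y)}dx\,dy .
\end{multline}
Finally, if the correlation function of order $k$ is at most $\bar\rho^{\,k}$ for every
$k$, then for $f\ge0$
\begin{equation}\label{eq-exp}
\E\exp\sum_{y\in\Phi}f(y)\le\exp\Big(\bar\rho\int(e^{f(y)}-1)\,dy\Big).
\end{equation}
This applies to $P$ and to its conditional laws whenever $\lambda\le\bar\rho$.

\section{Statistical model and inference method}\label{sec-model}

\subsection{Statistical model}

Let $(V_\theta)_{\theta\in\Theta}$ be local energies with the same hard core, where
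$\Theta\subset\R^p$ is compact, and put $\lambda_\theta=e^{-V_\theta}$. The true
parameter $\ts$ is interior to $\Theta$. The data come from a stationary ergodic Gibbs
measure $P$ for $V=V_{\ts}$, which need not be unique. We write $\nabla$ for derivatives
in $\theta$, and
\[
\lambda=\lambda_{\ts},\qquad h=\nabla V_\theta|_{\theta=\ts}.
\]
Where the energy is infinite, its derivatives and $\lambda V_\theta$ are set to $0$. The
model is an \emph{exponential family} if $V_\theta=V_0+\theta^Tu$ and $\Theta$ is convex.

\subsection{Pseudo-likelihood}

As in \citet{CL17}, the interaction is truncated at a radius $R\in[r_0,\infty]$:
\[
LPL^R_\Lambda(\theta)=-\int_\Lambda\lambda^R_\theta(x)\,dx
-\sum_{x\in\Phi_\Lambda}V^R_\theta(x|\Phi\setminus x).
\]
Only the points within distance $R$ of $\Lambda$ are used. The choice $R=\infty$ is the
one of \citet{BCD06}. Given domains $\Lambda_n$ and radii $R_n$, the estimator $\hth$ is
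a measurable minimizer over $\Theta$ of $U_n=-|\Lambda_n|^{-1}LPL^{R_n}_{\Lambda_n}$.

\subsection{Main statistical tool}

We call \emph{modulus} a positive nonincreasing function $\eps$ on $[1,\infty)$ tending
to $\eps(\infty)=0$. In this subsection $\eps$ satisfies \eqref{eq-Q}. Equivalently,
\[
\tau_m=\sum_{k\ge m}2^{kd/2}\eps(2^k)<\infty .
\]
In particular $\tau_m\to0$ and $\eps(r)=o(r^{-d/2})$.

\begin{definition}
A family $(\xi_i)$ indexed by a subset of $\Z^d$ is \emph{$q$-admissible} if there are a
constant $a$ and, for all integers $r\ge1$, $\F_{i+K_r}$-measurable variables
$\xi_i^{(r)}$ such that
\[
\E[\xi_i|\F_{\{i\}^c}]=0,\qquad\|\xi_i\|_q\le a,\qquad
\|\xi_i-\xi_i^{(r)}\|_q\le a\,\eps(r).
\]
We write $T_J=\sum_{i\in J}\xi_i$.
\end{definition}

Let $\partial_sJ=\{i\in J:i+K_s\not\subset J\}$. We consider finite sets
$I_n\subset\Z^d$ with
\begin{equation}\label{eq-In}
|I_n|\to\infty,\qquad|\partial_sI_n|=o(|I_n|)\quad\text{for every }s.
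\end{equation}
A \emph{block system} consists of subsets $J_{n,1},J_{n,2},\dots$ of $I_n$, at mutual
distances greater than an integer $w_n$, such that
\[
|I_n|^{1/2}\eps(w_n)\to0,\qquad\max_j|J_{n,j}|=o(|I_n|),\qquad
\sum_j|J_{n,j}|\sim|I_n|.
\]
To construct one, take integers $\ell>w\ge1$ and delete from a finite set $I$ the sites
having a coordinate in $s+\{1,\dots,w\}+\ell\Z$. By averaging, some integer $s$ deletes
at most $dw|I|/\ell$ sites. The rest splits into blocks of at most $\ell^d$ sites, at
mutual distances greater than $w$. We call this an \emph{$(\ell,w)$-cut}. Since
$\eps(r)=o(r^{-d/2})$, one can choose $w_n=o(\ell_n)$ and $\ell_n=o(|I_n|^{1/d})$ with
$|I_n|^{1/2}\eps(w_n)\to0$. Hence block systems exist.

Let $\I$ be the $\sigma$-field of $\Z^d$-invariant events. Under a stationary measure,
$\I\subset\F_{J^c}$ up to null sets for all finite $J$
\citep[Proposition~14.9]{Georgii88}.

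\begin{theorem}\label{thm-clt}
Let $P$ be any stationary measure, and let $\xi_i(\varphi)=\xi_0(\varphi-i)$,
$i\in\Z^d$, be an $\R^p$-valued $q$-admissible family with $q\in(2,3]$. Under
\eqref{eq-Q}, the matrix $\Sigma=\lim_m\E[\xi_0T_{K_{2^m}}^T|\I]$ exists in $L^{q/2}$
and is positive semidefinite. For all sets satisfying \eqref{eq-In}:
\begin{itemize}
\item[(a)] $\E\exp(\ii|I_n|^{-1/2}v^TT_{I_n})\to\E\exp(-v^T\Sigma v/2)$ for all
$v\in\R^p$;
\item[(b)] $|I_n|^{-1}\E[T_{I_n}T_{I_n}^T|\I]\to\Sigma$ in $L^1$;
\item[(c)] $|I_n|^{-1}\sum_jT_{J_{n,j}}T_{J_{n,j}}^T\to\Sigma$ in $L^1$, for every block
system.
\end{itemize}
\end{theorem}

Bounding each covariance by $\eps(|i-j|)$ would require
$\int\eps(r)r^{d-1}dr<\infty$. Instead, we bound the covariance of $\xi_i$ with a whole
dyadic annulus in terms of the norm that we are trying to estimate.

\begin{lemma}\label{lem-mom}
Let $q\in[2,3]$ and let $(\xi_i)$ be $q$-admissible under an arbitrary probability on
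$\Omega$. Under \eqref{eq-Q}, $\|T_I\|_q\le C|I|^{1/2}$ for all finite $I$, where $C$
depends only on $a,\eps,q,d,p$.
\end{lemma}

\begin{proof}
We may take $p=1$. Fix a finite index set, and let $M$ be the maximum of
$|I|^{-1/2}\|T_I\|_q$ over its nonempty subsets. All sets below are such subsets.

If $i,j\in J$ and $|j-i|>2^k$, then $\xi_i^{(2^k)}$ is $\F_{\{j\}^c}$-measurable, so
$\E[\xi_i^{(2^k)}\xi_j|\F_{J^c}]=0$. With $J(k)=\{j\in J:2^k<|j-i|\le2^{k+1}\}$,
H\"older's inequality therefore gives
\begin{equation}\label{eq-key}
\big\|\E[\xi_iT_{J\setminus(i+K_{2^m})}|\F_{J^c}]\big\|_{q/2}
\le\sum_{k\ge m}\|\xi_i-\xi_i^{(2^k)}\|_q\|T_{J(k)}\|_q\le CM\tau_m .
\end{equation}
Taking $m=0$ and summing over $i$,
\begin{equation}\label{eq-cv}
\big\|\E[T_J^2|\F_{J^c}]\big\|_{q/2}\le C(1+M)|J|.
\end{equation}
For $q=2$ this yields $M^2\le C(1+M)$, which is the result.

Let $q>2$. To blocks $J_1,\dots,J_l$ at mutual distances greater than $w$, associate
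\begin{equation}\label{eq-mart}
\G_j=\F_{(J_{j+1}\cup\dots\cup J_l)^c},\qquad d_j=\E[T_{J_j}|\G_j].
\end{equation}
Since $\G_{j-1}\subset\F_{J_j^c}$, the $d_j$ are martingale differences. Since
$\xi_i^{(w)}$ is $\G_j$-measurable for $i\in J_j$,
\begin{equation}\label{eq-app}
\|T_{J_j}-d_j\|_q\le2a|J_j|\eps(w).
\end{equation}
We use Rosenthal's inequality \citep[Theorem~2.12]{HH80}:
\[
\Big\|\sum_jd_j\Big\|_q\le C_q\Big\|\sum_j\E[d_j^2|\G_{j-1}]\Big\|_{q/2}^{1/2}
+C_q\Big(\sum_j\|d_j\|_q^q\Big)^{1/q}.
\]
Fix $\eta\in(0,1)$ with $\eta^{1/2}+C_q\eta^{1/2-1/q}\le1/2$. Let $N=|I|$,
$\ell=\lfloor(\eta N)^{1/d}\rfloor$ and $w=\lfloor\eta\ell/d\rfloor$. If $w=0$, then $N$
is bounded and $\|T_I\|_q\le CN^{1/2}$. Otherwise take an $(\ell,w)$-cut of $I$. The
deleted set and each block have at most $\eta N$ sites. By \eqref{eq-cv},
\eqref{eq-app} and Jensen's inequality,
\[
N^{-1/2}\|T_I\|_q\le M\eta^{1/2}+2aN^{1/2}\eps(w)+C(1+M)^{1/2}+C_qM\eta^{1/2-1/q}.
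\]
As $N^{1/2}\eps(w)$ is bounded, we get $M\le M/2+C(1+M)^{1/2}$. This bounds $M$
independently of the index set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-clt}]
The matrices $\Sigma_m=\E[\xi_0T_{K_{2^m}}^T|\I]$ are symmetric by stationarity. By
polarization we may thus take $p=1$ and $v=1$. By \eqref{eq-key} and
Lemma~\ref{lem-mom}, $\Sigma_m$ converges in $L^{q/2}$, with
$\|\Sigma-\Sigma_m\|_{q/2}\le C\tau_m$.

Write $N=|I_n|$ and let $J_j=J_{n,j}$ be a block system. Fix $m$ and put
$f_i=\xi_iT_{i+K_{2^m}}$. Tile $\Z^d$ by cubes of side $s\ge2^m$. The mean ergodic
theorem gives numbers $e_s\to0$ such that, for every finite $J$,
\[
\Big\|\sum_{i\in J}(f_i-\Sigma_m)\Big\|_1\le e_s|J|+2\|f_0\|_1|\partial_sJ|.
\]
Together with \eqref{eq-key}, this implies
\[
\big\|\E[T_J^2|\F_{J^c}]-|J|\Sigma\big\|_1\le(C\tau_m+e_s)|J|+C_m|\partial_sJ|.
\]
Once $w_n\ge s$, we have
$\sum_j|\partial_sJ_j|\le|\partial_sI_n|+|K_s|\,|I_n\setminus\bigcup_jJ_j|=o(N)$. Letting
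$n$, then $s$, then $m$ tend to infinity, we obtain
\begin{equation}\label{eq-cv2}
\sum_j\big\|\E[T_{J_j}^2|\F_{J_j^c}]-|J_j|\Sigma\big\|_1=o(N).
\end{equation}
In particular $\Sigma\ge0$.

With the notation \eqref{eq-mart}, put $X_j=N^{-1/2}d_j$ and $b_j=|J_j|\Sigma/N$.
Lemma~\ref{lem-mom}, \eqref{eq-app} and \eqref{eq-cv2} give
\begin{gather*}
\Big\|N^{-1/2}T_{I_n}-\sum_jX_j\Big\|_2\to0,\qquad
\sum_j\|N^{-1}T_{J_j}^2-X_j^2\|_1\le CN^{1/2}\eps(w_n)\to0,\\
\sum_j\big\|\E[X_j^2|\G_{j-1}]-b_j\big\|_1\to0,\qquad
\sum_j\E\big(|X_j|^q+b_j^{q/2}\big)\le C\sum_j(|J_j|/N)^{q/2}\to0.
\end{gather*}
As $\I\subset\G_0$, (b) follows from the conditional orthogonality of the $X_j$.
Martingale differences $Y_j$ satisfy $\E|\sum Y_j|^{q/2}\le2\sum\E|Y_j|^{q/2}$
\citep{vBE65}. Applying this to $Y_j=X_j^2-\E[X_j^2|\G_{j-1}]$ gives (c).

For (a), let $Z_j=\exp(\ii\sum_{k\le j}X_k-\frac12\sum_{k>j}b_k)$. The $b_k$ are
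$\G_0$-measurable, so
\[
|\E(Z_j-Z_{j-1})|\le\big\|\E[e^{\ii X_j}|\G_{j-1}]-e^{-b_j/2}\big\|_1
\le\big\|\E[X_j^2|\G_{j-1}]-b_j\big\|_1+\E\big(|X_j|^q+b_j^{q/2}\big).
\]
Summing over $j$ and using $\sum_jb_j\to\Sigma$ proves (a).
\end{proof}

\section{Consistency of the maximum pseudo-likelihood estimator}\label{sec-cons}

This section adapts the standard contrast argument to the truncated estimator. A family
of random variables $(f^r_\theta)$, $r\in[r_0,\infty]$, is called \emph{regular} on a
compact set of parameters if it is continuous in $\theta$ and
\[
\E\sup_\theta|f^\infty_\theta|<\infty,\qquad
\lim_{r\to\infty}\E\sup_\theta|f^r_\theta-f^\infty_\theta|=0.
\]
We use the following assumptions.
\begin{itemize}
\item[$\mathbf{C_1}$] $R_n\to\infty$, and the $\Lambda_n$ are bounded Borel sets with
$|\Lambda_n|\to\infty$ and
$|\{x:\operatorname{dist}(x,\partial\Lambda_n)\le r\}|=o(|\Lambda_n|)$ for all $r$.
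\item[$\mathbf{C_2}$] The families $(\lambda^r_\theta)$ and $(\lambda V^r_\theta)$ are
regular on $\Theta$.
\item[$\mathbf{C_3}$] $P(\lambda_\theta\ne\lambda)>0$ for all $\theta\ne\ts$.
\end{itemize}
From now on $I_n=\{i:\Delta_i\subset\Lambda_n\}$. Under $\mathbf{C_1}$ these sets
satisfy \eqref{eq-In}, and $|I_n|\sim|\Lambda_n|$.

\begin{proposition}\label{prop-cons}
Under $\mathbf{C_1}$ to $\mathbf{C_3}$, $\hth\to\ts$ in probability. For an exponential
family, it suffices that $\mathbf{C_2}$ and $\mathbf{C_3}$ hold on a closed ball centred
at $\ts$.
\end{proposition}

\begin{lemma}\label{lem-lln}
Assume $\mathbf{C_1}$ and let $f_\theta(x,\varphi)$ be translation invariant. If
$(f^r_\theta)$, respectively $(\lambda f^r_\theta)$, is regular, then uniformly in
$\theta$, in probability,
\[
\frac1{|\Lambda_n|}\int_{\Lambda_n}f^{R_n}_\theta(x)\,dx\to\E f_\theta,
\quad\text{respectively}\quad
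\frac1{|\Lambda_n|}\sum_{x\in\Phi_{\Lambda_n}}f^{R_n}_\theta(x,\Phi\setminus x)
\to\E[\lambda f_\theta].
\]
\end{lemma}

\begin{proof}
By \eqref{eq-GNZ}, we may replace $R_n$ by $\infty$ and $\Lambda_n$ by $\Delta_{I_n}$.
For fixed $\theta$, the first limit is the mean ergodic theorem. The difference between
the second average and the first one for $\lambda f_\theta$ tends to
$\E[S_{\Delta_0}(f_\theta)|\I]=0$. The expected modulus of continuity in $\theta$ of each
average is at most that of $f_\theta$, respectively $\lambda f_\theta$. This gives
uniformity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-cons}]
By Lemma~\ref{lem-lln}, $U_n(\theta)-U_n(\ts)$ converges uniformly to the continuous
function $\E[\lambda(e^{V-V_\theta}-1-(V-V_\theta))]$, which is positive for
$\theta\ne\ts$. In an exponential family $U_n$ is convex. Its minimizers thus lie in the
ball as soon as $U_n>U_n(\ts)$ on the boundary of the ball.
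\end{proof}

\section{Asymptotic normality of the estimator}\label{sec-norm}

\subsection{The central limit theorem}

Let $\Vois\subset\Theta$ be a closed ball centred at $\ts$, and let $\eps$ be a modulus.
\begin{itemize}
\item[$\mathbf{N_1}$] $V_\theta$ is twice continuously differentiable on $\Vois$, and the
families $(\nabla^2\lambda^r_\theta)$ and $(\lambda\nabla^2V^r_\theta)$ are regular on
$\Vois$.
\item[$\mathbf{N_2}$] $|\Phi_{\Delta_0}|$ has moments of all orders. For some $q>2$, the
variables $\lambda^{1/q}h$ and $\lambda h$ are in $L^q$, and
\[
\|\lambda^{1/q}(h-h^r)\|_q+\|\lambda h-\lambda^rh^r\|_q\le C\eps(r),\qquad r\ge r_0 .
\]
\item[$\mathbf{N_3}$] Identifiability: the matrix $A=\E[\lambda hh^T]$ is positive
definite.
\end{itemize}
Given a block system for $(I_n)$, define
\[
\widehat A_n=\nabla^2U_n(\hth),\qquad
\widehat\Sigma_n=\frac1{|\Lambda_n|}\sum_j\widehat T_j\widehat T_j^{\,T},\qquad
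\widehat T_j=-\nabla LPL^{R_n}_{\Delta_{J_{n,j}}}(\hth).
\]

\begin{proposition}\label{prop-TCL}
Assume $\mathbf{C_1}$, $\mathbf{N_1}$ to $\mathbf{N_3}$, condition \eqref{eq-Q} and
\begin{equation}\label{eq-R}
|\Lambda_n|^{1/2}\eps(R_n)\to0 .
\end{equation}
Assume that $\hth$ is consistent, for instance by Proposition~\ref{prop-cons}. Then
$\Sigma=\lim|\Lambda_n|^{-1}\Var S_{\Lambda_n}(h)$ exists and, in distribution,
\begin{equation}\label{eq-TCL}
|\Lambda_n|^{1/2}(\hth-\ts)\to\mathcal N(0,A^{-1}\Sigma A^{-1}).
\end{equation}
Moreover $\widehat A_n\to A$ and $\widehat\Sigma_n\to\Sigma$ in probability. Hence, if
$\Sigma$ is positive definite,
\begin{equation}\label{eq-stud}
|\Lambda_n|^{1/2}\,\widehat\Sigma_n^{-1/2}\widehat A_n(\hth-\ts)\to
\mathcal N(0,\mathrm{Id}_p).
\end{equation}
\end{proposition}

\begin{remark}
Under \eqref{eq-Q}, some $R_n=o(|\Lambda_n|^{1/d})$ satisfies \eqref{eq-R}. For cubes,
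the border lost to the truncation is then a vanishing fraction of the data. If
$\eps(r)=r^{-\alpha}$ with $\alpha>d/2$ and $\Lambda_n$ has side $L$, one may take
$\ell_n\sim L/\log L$ and $R_n\sim w_n\sim L/\log^2L$.
\end{remark}

\begin{remark}
The assumptions of \citet[Section~5]{BCD06} imply $\mathbf{N_1}$ to $\mathbf{N_3}$ for
any modulus. By mixture, \eqref{eq-stud} extends to every stationary Gibbs measure whose
ergodic components satisfy the assumptions.
\end{remark}

\begin{lemma}\label{lem-taylor}
Under $\mathbf{C_1}$, $\mathbf{N_1}$ and $\mathbf{N_3}$, if $\hth$ is consistent, then
$\widehat A_n\to A$ in probability and $\hth-\ts=-(A^{-1}+o_P(1))\nabla U_n(\ts)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-lln}, $\nabla^2U_n$ converges uniformly on $\Vois$ to the continuous
function $\E[\nabla^2\lambda_\theta+\lambda\nabla^2V_\theta]$, whose value at $\ts$ is
$A$. With probability tending to one $\nabla U_n(\hth)=0$, and Taylor's formula
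concludes.
\end{proof}

\begin{lemma}\label{lem-score}
Under $\mathbf{N_2}$ and \eqref{eq-Q}, Theorem~\ref{thm-clt} applies to
$\xi_i=S_{\Delta_i}(h)$, and its matrix $\Sigma$ is deterministic. Under $\mathbf{C_1}$,
$\|S_{\Lambda_n}(h)-T_{I_n}\|_2=o(|\Lambda_n|^{1/2})$.
\end{lemma}

\begin{proof}
Let $2<q'<\min(q,3)$. For translation invariant $f$, sums over $\Phi_{\Delta_0}$ satisfy
$\sum|f|\le|\Phi_{\Delta_0}|^{1-1/q}(\sum|f|^q)^{1/q}$. H\"older's inequality and
\eqref{eq-GNZ} give
\[
\Big\|\sum_{x\in\Phi_{\Delta_0}}|f(x,\Phi\setminus x)|\Big\|_{q'}\le C\|\lambda^{1/q}f\|_q .
\]
Hence, for any Borel sets $E_i\subset\Delta_i$, the family $(S_{E_i}(h))$ is
$q'$-admissible, with a constant independent of the $E_i$. Its approximation is obtained
by replacing $h,\lambda$ by $h^r,\lambda^r$ if $r\ge r_0$, and is $0$ otherwise.
Lemma~\ref{lem-mom}, applied to the cells meeting $\Lambda_n\setminus\Delta_{I_n}$, gives
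the last assertion.

By Theorem~\ref{thm-clt}(b), $\Sigma$ is then the limit of
$|\Lambda_n|^{-1}\E[S_{\Lambda_n}(h)S_{\Lambda_n}(h)^T|\I]$ for all domains satisfying
$\mathbf{C_1}$, in particular for $x+\Lambda_n$ with $x\in\R^d$. Translation by $x$
preserves $P$ and $\I$, so $\Sigma(\Phi-x)=\Sigma(\Phi)$ almost surely. By ergodicity,
$\Sigma$ is constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-TCL}]
By \eqref{eq-GNZ}, $\mathbf{N_2}$ and H\"older's inequality, for bounded $\Lambda$,
\begin{equation}\label{eq-trunc}
\E\big|\nabla LPL^R_\Lambda(\ts)+S_\Lambda(h)\big|\le C|\Lambda|\eps(R).
\end{equation}
By \eqref{eq-R} and Lemma~\ref{lem-score},
$|\Lambda_n|\nabla U_n(\ts)=T_{I_n}+o_P(|\Lambda_n|^{1/2})$. So \eqref{eq-TCL} follows
from Theorem~\ref{thm-clt} and Lemma~\ref{lem-taylor}.

In view of Theorem~\ref{thm-clt}(c), it remains to prove that
$\sum_j|\widehat T_j-T_{J_{n,j}}|^2=o_P(|\Lambda_n|)$. If $\hth$ is replaced by $\ts$ in
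$\widehat T_j$, the sum of the norms is $o_P(|\Lambda_n|^{1/2})$ by \eqref{eq-trunc}.
When $\hth\in\Vois$, this replacement changes $\widehat T_j$ by at most $|\hth-\ts|H_j$,
where
\[
H_j=\sum_{i\in J_{n,j}}\sup_{\Vois}|\nabla^2LPL^{R_n}_{\Delta_i}|.
\]
By $\mathbf{N_1}$, the summands are uniformly integrable for large $n$. Hence
$\sum_jH_j=O_P(|\Lambda_n|)$ and $\max_jH_j=o_P(|\Lambda_n|)$. Therefore
$|\hth-\ts|^2\sum_jH_j^2=o_P(|\Lambda_n|)$.
\end{proof}

\subsection{Positive definiteness of the covariance}

We now turn to the uniform framework of \citet{BCD06}.
\begin{itemize}
\item[$\mathbf{E}$] For all $r\ge r_0$ and all configurations at which $V$ is finite,
$|V-V^r|+|h-h^r|\le\eps(r)$.
\item[$\mathbf{M}$] $V_\theta$ is twice continuously differentiable on $\Vois$. For some
$c_1>0$ the function $\lambda e^{c_1G}$ is bounded on $\Omega$, where
$G=\sup_{\Vois}(|\nabla V_\theta|+|\nabla^2V_\theta|)$.
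\end{itemize}
Under these assumptions, $\lambda|h|^k$ is bounded for all $k\ge0$. Moreover, modifying
the configuration at distance greater than $r\ge r_0$ from $x$ changes $h$, $\lambda h$
and $\lambda hh^T$ at $x$ by at most $C\eps(r)$. In particular $\mathbf{N_2}$ holds.

\begin{proposition}\label{prop-pos}
Under $\mathbf{E}$, $\mathbf{M}$, $\mathbf{N_3}$ and \eqref{eq-Q}, the matrix $\Sigma$ is
positive definite.
\end{proposition}

Fix a unit vector $v$. Until the end of the proof, $h$ stands for $v^Th$ and
$\xi_i=S_{\Delta_i}(h)$. For a large integer $L$, let $B=\Delta_{K_L}$ and
$B'=\Delta_{K_{L-r_0}}$. The first lemma says that, if $v^T\Sigma v=0$, resampling the
process in $B$ cannot change the mean of the total score. The second one provides a
resampling that creates a mean of order $|B|$ inside $B$.

\begin{lemma}\label{lem-null}
Suppose that $v^T\Sigma v=0$ and fix $L$. Let $\zeta\in L^2$ satisfy
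$\E[\zeta|\F_{B^c}]=0$ and $\|\zeta-\zeta^{(r)}\|_2=O(\eps(r/2))$ for some
$\F_{K_r}$-measurable $\zeta^{(r)}$. Then $\E[\zeta T_{K_r}]\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
As in \eqref{eq-key}, $|\E[\zeta T_J]|\le C\tau_{m-1}$ for large $m$ and all finite $J$
disjoint from $K_{2^m}$. So $\E[\zeta T_J]$ is bounded, and tends to some number $b$ as
$r\to\infty$, uniformly over finite $J\supset K_r$. Let $I$ be a cube tiled by $N^d$
translates of $K_L$, and let $Z$ be the sum of the corresponding translates of $\zeta$.
By stationarity, $\E[ZT_I]=N^d(b+o(1))$ as $N\to\infty$. Lemma~\ref{lem-mom}, with the
translates of $B$ as cells, gives $\|Z\|_2=O(N^{d/2})$. Since $\|T_I\|_2=o(N^{d/2})$, we
get $b=0$.
\end{proof}

For small $t\ge0$, write $V_t=V_{\ts-tv}$ and $\lambda_t=e^{-V_t}$. Let $\mu_t$ be the
probability proportional to $e^{-V_t(\psi|\emptyset)}Q_{B'}(d\psi)$. Since
$|V_t-V|\le tG$, Assumption $\mathbf M$ gives, for $t\le c_1/2$ and where $V$ is finite,
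\begin{equation}\label{eq-Vt}
-C\le V_t\le2V+C,\qquad 2V_t-V\ge-C .
\end{equation}

\begin{lemma}\label{lem-tilt}
We have $\mu_0[S_{B'}(h)]=0$, and there is $t\in(0,c_1/2]$ such that
$\mu_t[S_{B'}(h)]\ge cL^d$ for all large $L$.
\end{lemma}

\begin{proof}
Formula \eqref{eq-GNZ} for $\mu_t$, Taylor's formula and $\mathbf M$ give
\[
\mu_t[S_{B'}(h)]=\int_{B'}\mu_t\big[h(x)(\lambda_t(x)-\lambda(x))\big]dx
\ge t\int_{B'}\mu_t[h(x)^2\lambda(x)]\,dx-Ct^2|B'| .
\]
It suffices to bound the last integrand from below, uniformly in small $t$, in $L$ and
in $x$ away from the boundary.

The function $h^2\lambda$ has positive mean and is the uniform limit of its truncations.
So there are $r$ and a set $\mathcal A$ of configurations in $\B(0,r)$ such that
$P(\Phi_{\B(0,r)}\in\mathcal A)>0$, and $h^2\lambda\ge c$ whenever
$\varphi_{\B(0,r)}\in\mathcal A$. Suppose that $\B(x,r+r_0)\subset B'$ and condition
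$\mu_t$ on the configuration outside this ball. By $\mathbf E$ and \eqref{eq-Vt}, the
configuration in this ball belongs to $x+\mathcal A$ with probability at least
\[
c\int_{\mathcal A}e^{-2V(\psi|\emptyset)-C|\psi|}\,Q_{\B(0,r)}(d\psi).
\]
This is positive, because $P$ respects the hard core and is locally absolutely
continuous with respect to the Poisson law.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-pos}]
Suppose that $v^T\Sigma v=0$, and take $t$ from Lemma~\ref{lem-tilt}. For $s\in\{0,t\}$,
let $\Psi_s$ have law $\mu_s$ and be independent of $\Phi$. Let $\pi_s$ be the density of
$\mu_s$ with respect to $Q_B$. As $\Psi_s$ leaves $B\setminus B'$ empty, the law of
$\Psi_s\cup\Phi_{B^c}$ has a density with respect to $P$, namely
\[
g_s(\varphi)=\pi_s(\varphi_B)\,Z_B(\varphi_{B^c})\,e^{V(\varphi_B|\varphi_{B^c})},
\]
taken to be $0$ where $\pi_s$ vanishes. For $r\ge2L$, put
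$g_s^{(r)}(\varphi)=g_s(\varphi\cap\Delta_{K_r})$. Deleting the points outside
$\Delta_{K_r}$ changes $V(\psi|\varphi_{B^c})$ by at most $2\eps(r/2)|\psi|$ for
$\psi\subset B$. By \eqref{eq-exp}, it thus changes $\log Z_B$ by at most
$C\eps(r/2)|B|$. Therefore
\begin{equation}\label{eq-g}
e^{-\kappa}g_s\le g_s^{(r)}\le e^{\kappa}g_s,\qquad
\kappa=C\eps(r/2)(|\Phi_B|+|B|),
\end{equation}
with $C$ independent of $L$. By $\mathbf E$ and the last inequality of \eqref{eq-Vt},
$\E[g_s^2e^{b|\Phi_B|}]<\infty$ for all $b$. So Lemma~\ref{lem-null} applies to
$\zeta=g_t-g_0$ for each $L$. Let $m$ be the least integer with $2^m\ge L^2$, and put
$J(k)=K_{2^{k+1}}\setminus K_{2^k}$. We obtain
\begin{equation}\label{eq-zones}
0=\E[\zeta T_{K_L}]+\E[\zeta T_{K_{2^m}\setminus K_L}]+\sum_{k\ge m}\E[\zeta T_{J(k)}].
\end{equation}
We estimate the three terms as $L\to\infty$, using that $P$ and $\mu_s$ have bounded
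intensities.

\emph{First term.} The corridor $B\setminus B'$ contributes $O(L^{d-1})$ to
$\E[g_sT_{K_L}]$. Deleting $\Phi_{B^c}$ changes the mean contribution of $B'$ by at most
$CL^{d-1}\sum_{j=1}^L\eps(j)=o(L^d)$. By Lemma~\ref{lem-tilt}, the first term is at least
$cL^d-o(L^d)$.

\emph{Second term.} The configurations $\Psi_t\cup\Phi_{B^c}$ and $\Psi_0\cup\Phi_{B^c}$
differ only in $B'$. When $|i|=L+j$ with $j\ge1$, the points of $\Delta_i$ are farther
than $\max(j,r_0)$ from those of $B'$. Since $\eps(j)=o(j^{-d/2})$, the second term is
bounded in absolute value by
\[
C\sum_{j=1}^{2L^2}(L+j)^{d-1}\eps(j)=o(L^d).
\]

\emph{Third term.} Under $P(\cdot|\F_{J^c})$, the family $(\xi_i)_{i\in J}$ is
$2$-admissible with a deterministic constant, by $\mathbf E$ and $\mathbf M$.
Lemma~\ref{lem-mom} gives $\E[T_J^2|\F_{J^c}]\le C|J|$ almost surely. Let $r=2^k\ge L^2$.
Both $g_s^{(r)}$ and $\kappa$ are $\F_{J(k)^c}$-measurable. In particular
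$\E[g_s^{(r)}T_{J(k)}]=0$, and \eqref{eq-g} yields
\[
|\E[g_sT_{J(k)}]|\le\E\big[g_s^{(r)}(e^\kappa-1)|T_{J(k)}|\big]
\le C2^{kd/2}\mu_s[\kappa e^{2\kappa}]\le CL^d\,2^{kd/2}\eps(2^{k-1}).
\]
The last step uses \eqref{eq-exp} and the fact that $|B|\eps(r/2)$ is bounded for
$r\ge L^2$. The third term is thus $O(L^d\tau_{m-1})=o(L^d)$.

For large $L$, these estimates contradict \eqref{eq-zones}.
\end{proof}

\begin{corollary}\label{cor-exp}
Consider an exponential family in which $V_\theta$ is bounded below for each $\theta$
near $\ts$. Assume $\mathbf E$ with \eqref{eq-Q}, and the identifiability condition
$\mathbf{N_3}$. Then \eqref{eq-TCL} and \eqref{eq-stud} hold under $\mathbf{C_1}$ and
\eqref{eq-R}.
\end{corollary}

\begin{proof}
For small $c_1$, the function
$\lambda e^{c_1|u|}\le\max_{\sigma\in\{-1,1\}^p}\lambda_{\ts+c_1\sigma}$ is bounded, which
is $\mathbf M$. On a small ball, the families in $\mathbf{C_2}$ and $\mathbf{N_1}$ are
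then bounded and converge uniformly as $r\to\infty$. Finally $\mathbf{N_3}$ implies
$\mathbf{C_3}$. So Propositions~\ref{prop-cons} to~\ref{prop-pos} apply.
\end{proof}

\subsection{Optimality of the decay condition}

\begin{proposition}\label{prop-opt}
Let $\eps$ be any modulus for which \eqref{eq-Q} fails. There are a local energy $V$,
with $|V|\le1/2$ and $|V-V^r|\le\eps(r)$ for all $r\ge1$, and an ergodic Gibbs measure
for $V$, with the following property. In the model $V_\theta=V+\theta$, with
$\Theta=[-1,1]$, $\ts=0$ and $\Lambda_n=[0,2^n)^d$, the sequence $|\Lambda_n|^{1/2}\hth$
is not tight. This holds for all $R_n$ satisfying \eqref{eq-R}, including $R_n=\infty$.
\end{proposition}

This model satisfies every assumption of Corollary~\ref{cor-exp} except \eqref{eq-Q}. To
define it, put for $k\ge0$
\[
\nu_k=2^{kd},\qquad e_k=\eps(\sqrt d\,2^k),\qquad
\alpha_k=\min\Big\{\frac18,\ \frac12\nu_k^{1/2}(e_k-e_{k+1})\Big\}.
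\]
Summation by parts gives $\infty=\sum\nu_k^{1/2}e_k\le C\sum\nu_k^{1/2}(e_k-e_{k+1})$.
Hence
\begin{equation}\label{eq-alpha}
\sum_k\alpha_k=\infty,\qquad\sum_k\alpha_k\nu_k^{-1/2}\le\frac12,\qquad
2\sum_{k\ge j}\alpha_k\nu_k^{-1/2}\le e_j .
\end{equation}
The energy penalizes density fluctuations at every scale. For $\rho\in[1/2,2]$, let
$F(s)=\sqrt{1+s^2}$, $s_k(z)=\nu_k^{-1/2}(|\varphi_{z+\Lambda_k}|-\rho\nu_k)$ and
\[
V(x|\varphi)=\sum_{k\ge0}\frac{\alpha_k}{\nu_k}\int\mathbf 1_{z+\Lambda_k}(x)
\Big(F\big(s_k(z)+\nu_k^{-1/2}\big)-F\big(s_k(z)\big)\Big)dz .
\]
Successive insertions telescope, so $V$ is a local energy. Its $k$th term is bounded by
$\alpha_k\nu_k^{-1/2}$ and has range $\sqrt d\,2^k$. The announced bounds on $V$ thus
follow from \eqref{eq-alpha}, and $1/2\le\lambda\le2$. Moreover
\begin{equation}\label{eq-W}
W(x,y)=\sum_k\frac{\alpha_k}{\nu_k^2}\int\mathbf 1_{z+\Lambda_k}(x)
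\mathbf 1_{z+\Lambda_k}(y)\,c_k(z)\,dz,
\end{equation}
where $c_k(z)\in(0,1]$ is an average of $F''$ over $[s_k(z),s_k(z)+2\nu_k^{-1/2}]$. So
$W$ is a positive semidefinite kernel. Let $\beta_k(x)=|\Lambda_k\cap(x+\Lambda_k)|/\nu_k$,
so that $\beta_k\le1$ and $\int\beta_k=\nu_k$. Then
\begin{equation}\label{eq-W2}
0\le W(x,y)\le\sum_k\frac{\alpha_k}{\nu_k}\beta_k(x-y)\le\frac12,\qquad
\int W(x,y)^2dy\le\frac14 .
\end{equation}

\begin{lemma}\label{lem-conc}
For some $\rho\in[1/2,2]$, there is a stationary Gibbs measure for $V$ such that
$\E s_k(0)^2\le4$ for all $k$.
\end{lemma}

\begin{proof}
Consider the Gibbs measure on the torus of side $2^{m+1}$ defined by the terms $k\le m$.
Its intensity lies in $[1/2,2]$ and is continuous in $\rho$. It therefore equals $\rho$
for some value $\rho=\rho_m$, which we fix.

We prove a Poincar\'e inequality by the Bochner method of \citet{KL05} and
\citet{BCDP06}; see \citet{KKO13} for the use of positive definiteness. For bounded $H$,
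put $f(x)=D_xH$ and $\mathcal E(H)=\E\int f^2\lambda$, and let $\mathcal LH$ be the
innovation of $f$ on the whole torus. The last term of \eqref{eq-var} is nonnegative,
because $D_yf(x)=D_xf(y)$. In the second one, use the positive semidefiniteness of $W$,
the bound $|1-e^{-W}-W|\le W^2/2$ and \eqref{eq-W2}. This gives
\[
\E(\mathcal LH)^2\ge\mathcal E(H)-\frac18\,\E\int f^2\lambda^2\ge\frac12\,\mathcal E(H).
\]
The operator $-\mathcal L$ generates the reversible birth-and-death process with birth
rate $\lambda$ and unit death rate. Its Dirichlet form is $\mathcal E$, which vanishes
only on constants. The functions $H_t=e^{-t\mathcal L}H$ are bounded, so
$\frac d{dt}\mathcal E(H_t)=-2\E(\mathcal LH_t)^2\le-\mathcal E(H_t)$. Consequently
\[
\Var H=2\int_0^\infty\mathcal E(H_t)\,dt\le2\,\mathcal E(H).
\]
Applying this to truncations of $|\Phi_{\Lambda_k}|$, whose mean is $\rho_m\nu_k$, yields
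$\E s_k(0)^2\le4$ for $k\le m$.

Extend these processes periodically to $\R^d$; they are stationary. On a fixed bounded
set and for large $m$, their densities with respect to the Poisson law are at most
$C2^{|\psi|}$. By weak compactness there is a subsequence along which $\rho_m\to\rho$ and
the laws converge to a stationary $P$, on all local functions growing at most
polynomially in the number of points. The moment bounds pass to the limit. So does
\eqref{eq-GNZ}, since the local energies converge uniformly to $V$, which is a uniform
limit of local functions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-opt}]
Take the measure of Lemma~\ref{lem-conc}. Let $S_n=S_{\Lambda_n}(1)$ and
$a_n=1+\sum_{k\le n}\alpha_k$, so that $a_n\to\infty$. For $x\in\Lambda_n$,
\eqref{eq-W2} gives
\[
1\le D_xS_n=1+\int_{\Lambda_n}\lambda(y)\big(1-e^{-W(x,y)}\big)dy
\le1+2\sum_k\alpha_k\min(1,\nu_n/\nu_k)\le Ca_n .
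\]
By Chebyshev's inequality, $|s_k(z)|\le3$ with probability at least $1/2$. Hence
$\E c_k(z)\ge F''(5)/2$. For $k\le n$, the Cauchy--Schwarz inequality gives
$\int|\Lambda_n\cap(z+\Lambda_k)|^2dz\ge2^{-d}\nu_n\nu_k^2$. By \eqref{eq-ipp},
\eqref{eq-W} and $1-e^{-W}\ge W/2$, it follows that
\[
c\,\nu_na_n\le\E S_n^2=\E\int_{\Lambda_n}\lambda(x)D_xS_n\,dx\le C\nu_na_n .
\]
Using \eqref{eq-ipp} again, together with $a_n\le C\nu_n$,
\[
\E S_n^4=\E\int_{\Lambda_n}\lambda(x)\big((S_n+D_xS_n)^3-S_n^3\big)dx
\le C\nu_n(a_n\E S_n^2+a_n^3)\le C\nu_n^2a_n^2 .
\]
By the Paley--Zygmund inequality, $P(S_n^2\ge c\nu_na_n)\ge c$. Thus $\nu_n^{-1/2}S_n$ is
not tight. If it were tight under almost every ergodic component, it would be tight
under $P$ by dominated convergence. We may therefore take $P$ ergodic.

Suppose that $\nu_n^{1/2}\hth$ is tight. With probability tending to one, $\hth$ is then
interior to $\Theta$, so
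$|\Phi_{\Lambda_n}|=e^{-\hth}\int_{\Lambda_n}\lambda^{R_n}(x)dx$. This gives
$|S_n|\le C\nu_n(|\hth|+\eps(R_n))=O_P(\nu_n^{1/2})$, a contradiction.
\end{proof}

\section{Some examples}\label{sec-ex}

Throughout this section $\mathbf{C_1}$ is assumed.

\subsection{Nearest-neighbours models}

Corollary~\ref{cor-exp} covers every identifiable, locally stable exponential family of
finite range. For the $\beta$-Delaunay model of \citet{BCD06}, the separate verification
that $\Sigma$ is positive definite is thus no longer needed.

Proposition~\ref{prop-TCL} also covers potentials which do not decay. Consider the energy
\[
\theta_1|\varphi|+\sum_{x\in\varphi}\sum_{j=2}^p\theta_j\,
g_j\big(\operatorname{dist}(x,\varphi\setminus x)\big),
\]
where the $g_j$ are bounded and measurable on $(0,\infty]$. Partition
$\R^d\setminus\{0\}$ into finitely many cones of angular diameter less than $\pi/3$. If
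$x,y$ lie in the same cone and $|y|\le|x|$, then $|x-y|<|x|$. So inserting the origin
changes the nearest neighbour distance of at most one point per cone. Hence $u$ is
bounded, $\lambda\ge c$, and a set $\Lambda$ is empty with probability at most
$e^{-c|\Lambda|}$. Moreover $u=u^r$ as soon as each cone contains a point of
$\Phi_{\B(0,r/3)}$. Therefore $\mathbf{C_2}$, $\mathbf{N_1}$ and $\mathbf{N_2}$ hold with
$\eps(r)=e^{-cr^d}$, and \eqref{eq-TCL} holds under $\mathbf{N_3}$ and \eqref{eq-R}.

\subsection{Pairwise interactions with polynomial decay}

Let $\delta=0$ and consider the exponential family $V_\theta=\theta^Tu$, with $u_1=1$ and
$u_j(x|\varphi)=\sum_{y\in\varphi}g_j(x-y)$ for $j\ge2$. The pair potential is
$\phi_\theta=\sum_{j\ge2}\theta_jg_j$. We write $\phi=\phi_{\ts}$, and $\rho=\E\lambda$
for the intensity.
\begin{itemize}
\item[$\mathbf P$] The $g_j$ are even and linearly independent modulo null functions. For
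some $\gamma>d$, $|g_j(y)|\le C|y|^{-\gamma}$ when $|y|\ge r_0$. The potential
$\phi_\theta$ is bounded below for each $\theta$ near $\ts$. For some $\bar\rho$, the
correlation function of order $k$ of $P$ is at most $\bar\rho^{\,k}$ for all $k$.
\end{itemize}
The space $\Omega$ is restricted to the almost sure set on which
$\sum_{y\in\varphi}(1+|y|)^{-\gamma}<\infty$. The last condition of $\mathbf P$ holds for
the tempered Gibbs measures of superstable, lower regular potentials with such a tail
\citep[Section~5]{Ruelle70}. So $\mathbf P$ covers the models of \citet{CL17}, including
the Lennard-Jones family. Their estimator with border correction is $\hth$, with
$\Lambda_n$ the window eroded by $R_n$. Their Lemma~3.2 already shows that the choice of
a large truncation radius is immaterial when $\gamma>3d/2$, but their central limit
theorem needs $\gamma>2d$.

\begin{proposition}\label{prop-pair}
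Assume $\mathbf P$.
\begin{itemize}
\item[(a)] For every $\gamma>d$, the matrices $A$ and
$\Sigma=\lim|\Lambda_n|^{-1}\Var S_{\Lambda_n}(u)$ are positive definite, and
\eqref{eq-TCL} holds for $R_n=\infty$.
\item[(b)] If $\gamma>3d/2$ and $|\Lambda_n|^{1/2}R_n^{d-\gamma}\to0$, then
\eqref{eq-TCL} and \eqref{eq-stud} hold. This allows $R_n=o(|\Lambda_n|^{1/d})$.
\item[(c)] Suppose that $\phi(y)\sim c_0|y|^{-\gamma}$ at infinity, with $c_0\ne0$, and
that $R_n<\infty$. Put $b_n=\int_{|y|>R_n}\phi(y)dy$ and $\mathbf e=(1,0,\dots,0)^T$. Then
\begin{equation}\label{eq-bias}
\hth-\ts=-|\Lambda_n|^{-1}A^{-1}S_{\Lambda_n}(u)+\rho\,b_n\mathbf e
+o_P\big(|\Lambda_n|^{-1/2}+|b_n|\big).
\end{equation}
In particular, if $d<\gamma\le3d/2$ and $R_n=O(|\Lambda_n|^{1/d})$, then
$|\Lambda_n|^{1/2}(\hth-\ts)$ does not converge to a centred Gaussian law.
\end{itemize}
\end{proposition}

\begin{lemma}\label{lem-pair1}
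Under $\mathbf P$, Assumptions $\mathbf{C_2}$, $\mathbf{C_3}$ and $\mathbf{N_1}$ to
$\mathbf{N_3}$ hold on a small ball centred at $\ts$, with $\eps(r)=r^{d-\gamma}$.
\end{lemma}

\begin{proof}
Let $\omega(y)=(1+|y|)^{-\gamma}$ and $Y=\sum_{y\in\Phi}\omega(y)$, and let $Y_r$ be the
same sum over $|y|>r$. By \eqref{eq-exp}, $Y$ has all exponential moments. Applying
\eqref{eq-exp} to $r^{\gamma-d}\omega\mathbf 1_{|y|>r}$ gives
$\|Y_r\|_k\le C_kr^{d-\gamma}$ for all $k$.

Let $\bar g=\sum_j|g_j|$. The bound $\phi_\theta\ge-C\omega$ holds at the vertices of a
small cube centred at $\ts$, hence on this cube. On a smaller ball, it follows that
$\phi_\theta-c\bar g\ge-C\omega$. Therefore
\begin{equation}\label{eq-dom}
\lambda_\theta\exp\Big(c\sum_{y\in\Phi}\bar g(y)\Big)\le Ce^{CY},
\end{equation}
and the same bound holds for the truncated configuration. Since $|u-u^r|\le CY_r$, we get
$|\nabla^k\lambda_\theta-\nabla^k\lambda^r_\theta|\le Ce^{CY}Y_r$ for $k=0,1,2$. This
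gives $\mathbf{C_2}$, $\mathbf{N_1}$ and $\mathbf{N_2}$.

As $\lambda>0$, \eqref{eq-GNZ} shows that an almost sure identity for $\Phi$ also holds
for $\Phi\cup y$, for almost all $y$. Thus $v^Tu=0$ almost surely forces
$\sum_{j\ge2}v_jg_j=0$ almost everywhere, and then $v=0$. This gives $\mathbf{N_3}$ and
$\mathbf{C_3}$.
\end{proof}

The next lemma uses the pair structure to go beyond \eqref{eq-Q}. Its first part combines
integration by parts with Stein's method, in the spirit of \citet{PSTU10} and
\citet{Torrisi17}; see \citet{Deb25} for a related result on spin systems.

\begin{lemma}\label{lem-pair2}
Under $\mathbf P$, the limit $\Sigma$ exists and is positive definite, and
$|\Lambda_n|^{-1/2}S_{\Lambda_n}(u)\to\mathcal N(0,\Sigma)$.
\end{lemma}

\begin{proof}
Fix $v\in\R^p$ and write $h=v^Tu$, $g=\sum_{j\ge2}v_jg_j$, $S_n=S_{\Lambda_n}(h)$ and
$N=|\Lambda_n|$. The even functions $f=e^{-\phi}-1$ and $f_1=ge^{-\phi}$ are $O(\omega)$,
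hence integrable. For $x\in\Lambda_n$,
\[
D_xS_n=h(x)+\sum_{y\in\Phi_{\Lambda_n}}g(x-y)
-\int_{\Lambda_n}\lambda(y)\big(h(y)f(x-y)+f_1(x-y)\big)dy .
\]
Let $\Gamma(x)$ be this expression with $\R^d$ in place of $\Lambda_n$, and let
$\bar\Gamma(x)$ be obtained from $\Gamma(x)$ by adding the absolute values of all
summands and integrands. By \eqref{eq-dom},
$\E[\lambda(1+|h|)(1+\bar\Gamma^2)]<\infty$. The difference $D_xS_n-\Gamma(x)$ only
involves the $y$ outside $\Lambda_n$. So $\mathbf{C_1}$, dominated convergence and the
ergodic theorem give
\begin{equation}\label{eq-Zn}
Z_n:=\frac1N\int_{\Lambda_n}h(x)\lambda(x)D_xS_n\,dx\to\sigma^2:=\E[h\lambda\Gamma]
\quad\text{in }L^1 .
\end{equation}
By \eqref{eq-ipp}, $\E S_n^2/N=\E Z_n\to\sigma^2$. Hence $\Sigma$ exists and
$\sigma^2=v^T\Sigma v$. Let $\chi_n(t)=\E e^{\ii tS_n/\sqrt N}$. By \eqref{eq-ipp},
\begin{align*}
\chi_n'(t)&=\frac{\ii}{\sqrt N}\,\E\Big[e^{\ii tS_n/\sqrt N}\int_{\Lambda_n}h(x)\lambda(x)
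\big(e^{\ii tD_xS_n/\sqrt N}-1\big)dx\Big]\\
&=-t\,\E\big[e^{\ii tS_n/\sqrt N}Z_n\big]+O(t^2N^{-1/2})=-t\sigma^2\chi_n(t)+o(1),
\end{align*}
locally uniformly in $t$. Thus $\chi_n(t)\to e^{-\sigma^2t^2/2}$.

Suppose now that $\sigma=0$. Let $k(x,\varphi)$ be bounded, translation invariant and of
finite range. By \eqref{eq-var}, $\E S_{\Lambda_n}(k)^2=O(N)$. Arguing as for
\eqref{eq-Zn},
\[
\E[k\lambda\Gamma]=\lim N^{-1}\E[S_{\Lambda_n}(k)S_n]=0 .
\]
As $k$ is arbitrary, $\Gamma=0$ almost surely. Then $D_{y_2}\cdots D_{y_l}\Gamma=0$
almost surely, for $l\ge2$ and almost all $y_2,\dots,y_l$. Put $y_1=0$ and
$m=\E[h\lambda]$. Taking expectations gives
\[
\int\Big(m\prod_{i=1}^lf(x-y_i)+\rho\sum_{i=1}^lf_1(x-y_i)\prod_{j\ne i}f(x-y_j)\Big)dx
=2g(y_2)\mathbf 1_{l=2}.
\]
For $l=4$ and $l=6$, take the Fourier transform in $(y_2,\dots,y_l)$ at
$(\eta,-\eta,\dots,\eta)$. This yields
\[
\hat f(\eta)^{l-1}\big(m\hat f(\eta)+l\rho\hat f_1(\eta)\big)=0,\qquad\eta\in\R^d .
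\]
Comparing the two values of $l$ shows that $\hat f\hat f_1=0$ and $m\hat f=0$. The case
$l=2$ now gives $2g=m\,f*f+2\rho\,f*f_1=0$. So $v_j=0$ for $j\ge2$, and finally
$0=\E\Gamma=v_1-m\hat f(0)=v_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-pair}]
By Lemma~\ref{lem-pair1} and Proposition~\ref{prop-cons}, $\hth$ is consistent. Part (a)
follows from Lemmas~\ref{lem-taylor} and~\ref{lem-pair2}. The modulus $r^{d-\gamma}$
satisfies \eqref{eq-Q} when $\gamma>3d/2$, so (b) follows from
Proposition~\ref{prop-TCL}.

For (c), write $R=R_n$ and
\[
|\Lambda_n|\nabla U_n(\ts)=S_{\Lambda_n}(u)-S_{\Lambda_n}(u-u^R)
+\int_{\Lambda_n}u^R(x)\big(\lambda(x)-\lambda^R(x)\big)dx .
\]
Formula \eqref{eq-var}, with $W(x,y)=\phi(x-y)$, gives
\[
\E|S_{\Lambda_n}(u-u^R)|^2\le C|\Lambda_n|\Big(\E[Y_R^2(\lambda+\lambda^2)]
+\int_{|y|>R}\omega(y)^2dy\Big)=o(|\Lambda_n|).
\]
Let $X_R=\sum_{y\in\Phi,|y|>R}\phi(y)$ and $N_s=|\Phi_{\B(0,s)}|$. By the ergodic theorem,
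$\|N_s-\rho|\B(0,s)|\|_2=o(s^d)$. Moreover $|b_n|$ is of order $R^{d-\gamma}$, and
\[
\sum_{y\in\Phi,\,|y|>R}|y|^{-\gamma}=\gamma\int_R^\infty(N_s-N_R)s^{-\gamma-1}ds .
\]
Hence $\|X_R-\rho b_n\|_2=o(|b_n|)$. Since $\lambda^R=\lambda e^{X_R}$, we have
$u^R(\lambda-\lambda^R)=-u\lambda X_R+O(e^{CY}Y_R^2)$, and so
\[
\E\big|u^R(\lambda-\lambda^R)+\rho\,b_nu\lambda\big|=o(|b_n|).
\]
The spatial average of $u\lambda$ tends to $\E[u\lambda]$, which equals $A\mathbf e$
because $u_1=1$. Lemma~\ref{lem-taylor} now gives \eqref{eq-bias}.

If $\gamma\le3d/2$ and $R_n=O(|\Lambda_n|^{1/d})$, then $|\Lambda_n|^{1/2}|b_n|$ is
bounded away from $0$ for large $n$. Along a subsequence, $|\Lambda_n|^{1/2}(\hth-\ts)$
therefore either converges to a Gaussian law with nonzero mean or is not tight.
\end{proof}

\end{document}
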